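\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\begin{document}

\title{Guaranteed determination of single substitutional nitrogen N$_s^0$ concentration in diamond from UV-Vis spectra with unknown background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The concentration of single substitutional nitrogen N$_s^0$ controls the charge state and the coherence of nitrogen-vacancy centers in diamond.
It is read from the height of the 270~nm absorption band, at present by a fit that needs a prescribed list of background components and a reference crystal.
Here we remove both requirements.
The background may contain any number of broader bands at unknown positions and any mixture of power-law ramps.
We derive the exact set of band heights that agree with a measured spectrum, so that no method can guarantee tighter limits under these assumptions.
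The limits close on the true height as the measurement improves, even when the center and width of the band are unknown.
They yield an estimate that is never less accurate than the established fit and converges for backgrounds on which the fit stays biased.
We prove that the error decreases as a power of the photometric tolerance, with an optimal exponent of $1/2$ for arbitrary ramps.
For a known band shape and exact readings, nine wavelengths confine the height to $-2.2\%/+4.2\%$ in an example whose background is twice as strong as the band.
The procedure also removes an overestimate of up to 8\% caused by internal reflections in weakly absorbing plates.
The results are analytical and use the published absorption cross-section.
\end{abstract}

\maketitle

Most diamonds contain nitrogen, and the nitrogen-vacancy (NV) center has made its control a central task in the growth of material for quantum sensing~\cite{doherty}.
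Neutral single substitutional nitrogen, N$_s^0$ or the P1 center, supplies both the atom and the electron of NV$^-$, while its spin limits the NV coherence time~\cite{bauch}.
Choosing a crystal or an irradiation dose therefore requires the concentration [N$_s^0$], together with an error bar that can be trusted.

Electron paramagnetic resonance (EPR) counts the N$_s^0$ spins of a whole sample~\cite{smith}, and double electron-electron resonance measures their density through dipolar couplings~\cite{stepanov}.
Both need microwave equipment.
Infrared absorption is simpler, but loses sensitivity at low doping.
UV-Visible (UV-Vis) spectroscopy of the 270~nm band is simple and sensitive~\cite{deweerdt}.
Its difficulty is that the band lies on the absorption of other defects, which changes from crystal to crystal.

Sumiya and Satoh~\cite{sumiya} treated this background as a straight line extrapolated from long wavelengths.
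This is quick, but fails when other centers absorb there.
Khan {\em et al.}~\cite{khan} decomposed the spectrum into a type Ib reference, a $\lambda^{-3}$ ramp and bands at 360~nm and 520~nm.
This suits chemical vapor deposition (CVD) diamond better, but ties the result to the chosen reference.

The most developed protocol known to us is that of Luo {\em et al.}~\cite{luo}.
They fit three Gaussian bands, the $\lambda^{-3}$ ramp and the spectrum of an electronic-grade crystal.
From six samples measured by EPR they calibrated the band height $\mu$ as
\begin{equation}\label{eq:cal}
\mu=\sigma\,[\mathrm{N}_s^0],\qquad \sigma=1.96\pm0.15~\mathrm{cm}^{-1}\,\mathrm{ppm}^{-1}
\end{equation}
for decadic absorption.
No doped reference is needed, and the protocol has been carried over to later material studies~\cite{luo23}.
However, as its authors note, it is meant for spectra without further overlapping components.
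The fitting error does not bound the effect of such a component, and an undoped reference spectrum is still required.

Other fields offer tools for problems of this kind.
Positivity and convex duality give strict bounds in inverse problems~\cite{stark}, including spectral reconstruction in lattice field theory~\cite{lawrence,abbott,mutzel}.
Gaussian mixtures have been treated through moment problems~\cite{wu}, through the geometric sequences formed by their equidistant samples~\cite{cuyt}, and, for several widths, through their Fourier tails~\cite{chretien}.
The Mellin transform describes the instability of sums of exponentials~\cite{mcwhirter}, whose extrapolation obeys power laws~\cite{brown}.
Derivative spectroscopy has long used difference filters to suppress broad backgrounds~\cite{ohaver}.
We draw on all of these ideas.

In this work, we replace the list of components by a single condition: the background is a non-negative sum of features broader than the 270~nm band.
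Under this condition we find the best possible limits on $\mu$.
We show that they converge, bound the rate of convergence on a window cut off by the absorption edge of diamond, and compare the result with the fit of Ref.~\onlinecite{luo}.
We then give explicit weights for a measurement at nine wavelengths.
The proofs are in the supplementary material at the end of this paper.

We first convert the transmission $T$ of a polished plate of thickness $d$ into the decadic absorption coefficient $A$.
Let $R$ be the Fresnel reflectance of one surface and $\eta=10^{-Ad}$.
At normal incidence, with all internal reflections collected incoherently, the standard relation~\cite{look} and its inverse are
\begin{equation}\label{eq:slab}
\begin{split}
T&=\frac{(1-R)^2\eta}{1-R^2\eta^2},\\
\eta&=\frac{2T}{(1-R)^2+\sqrt{(1-R)^4+4R^2T^2}}.
\end{split}
\end{equation}
Reference~\onlinecite{luo23} corrects for reflections near 700~nm, but the 270~nm analysis there and in Ref.~\onlinecite{luo} uses $A_{\rm app}=-\log_{10}(T)/d$.
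Differentiation gives
\begin{equation}\label{eq:slope}
\frac{\partial A_{\rm app}}{\partial A}=\frac{1+R^2\eta^2}{1-R^2\eta^2}.
\end{equation}
The refractive index at 270~nm is 2.59~\cite{peter}, so $R=0.196$.
The factor in Eq.~\eqref{eq:slope} is then below 1.02 for $Ad>0.3$, but reaches 1.08 for $Ad\ll1$.
In a lightly doped plate the band thus appears 8\% too high, an error as large as the whole uncertainty of $\sigma$.
Subtracting an offset does not remove this factor, whereas Eq.~\eqref{eq:slab} does.

We use a window $\lambda_{\min}\le\lambda\le\lambda_{\max}$ with $\lambda_{\min}=240$~nm, which lies above the intrinsic absorption edge.
With reflection and edge both excluded, an undoped reference is unnecessary.
We write $A(\lambda)=\mu g(\lambda)+B(\lambda)$ with two components:

- The band $g(\lambda)=\exp[-(\lambda-b)^2/2c^2]$, with height $\mu\ge0$. Its center $b$ and width $c$ lie in a closed bounded set $\mathcal S$, with $b$ inside the window and $0<c<C$. The set may be a single known shape, or the ranges 268--272~nm and 13--27~nm of Ref.~\onlinecite{luo}.

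- A `broad' background, which is any function of the form
\begin{equation}\label{eq:broad}
B(\lambda)=\int G_\beta(\lambda)\,d\rho(\beta),\qquad G_\beta(\lambda)=e^{-(\lambda-\beta)^2/2C^2},
\end{equation}
that is finite on the window. Here $\rho$ is an unknown non-negative measure on the real line.

The width $C$ is the only information needed about the background.
Every Gaussian of width at least $C$ is broad, because Gaussian variances add under convolution.
Every exponential $e^{-s\lambda}$ is broad, with $d\rho\propto e^{-s\beta}d\beta$.
So is every non-negative mixture of decaying exponentials, which we call a ramp.
Ramps include constants and all powers $\lambda^{-p}=\Gamma(p)^{-1}\int_0^\infty s^{p-1}e^{-s\lambda}ds$ with $p>0$.
The class therefore contains the defect background of Ref.~\onlinecite{luo} whenever the 360~nm and 520~nm bands are at least $C$ wide.
It also contains any number of further bands, including bands directly beneath the one at 270~nm.

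The measurement consists of readings $\hat A_k$ at the wavelengths $\lambda_k=\lambda_{\min}+kh$, $k=0,\dots,2n$, which span the window.
We assume tolerances $|\hat A_k-A(\lambda_k)|<\varepsilon_k$ and write $\varepsilon=\max\varepsilon_k$.
If the tolerances hold jointly with 95\% probability, so do the limits below.
We call a height $m\ge0$ \emph{compatible} if $mg$ plus some broad background reproduces all readings within tolerance.

To eliminate the background, take a nonzero polynomial $P(u)=\sum_{k=0}^{2n}P_ku^k$ that is non-negative for $u>0$, and form the filter
\begin{equation}\label{eq:filter}
w_k=P_kE_k,\qquad E_k=e^{(\lambda_k-270\,\mathrm{nm})^2/2C^2}.
\end{equation}
We write $w\cdot F=\sum_kw_kF(\lambda_k)$ and $\|w\|_\varepsilon=\sum_k|w_k|\varepsilon_k$.
Expanding the squares gives
\begin{equation}\label{eq:pos}
w\cdot G_\beta=E_0G_\beta(\lambda_0)\,P(u)\ge0,\quad u=e^{h(\beta-270\,\mathrm{nm})/C^2}.
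\end{equation}
No broad background can make the filter output negative.
The narrower band can, so filters bound $\mu$ from both sides.
Our first result is that they extract all the information in the readings.

(i) \emph{Exact limits.} For a given shape, a height $m\ge0$ is compatible if and only if
\begin{equation}\label{eq:iff}
m\,(w\cdot g)<w\cdot\hat A+\|w\|_\varepsilon
\end{equation}
for every filter. If any height is compatible, the compatible heights form an interval with the ends
\begin{equation}\label{eq:limits}
\begin{split}
\mu_+&=\inf_{w\cdot g=1}\big(w\cdot\hat A+\|w\|_\varepsilon\big),\\
\mu_-&=\max\Big\{0,\ \sup_{w\cdot g=-1}\big(-w\cdot\hat A-\|w\|_\varepsilon\big)\Big\}.
\end{split}
\end{equation}

Each end is the value of a semidefinite program, so there are no starting values to choose and no false minima.
For an unknown shape we take the union of these intervals over $\mathcal S$ and let $\mu_\pm$ denote its extremes.
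The true height always lies in $[\mu_-,\mu_+]$.
Every compatible height could be the true one, so no method that is valid for all broad backgrounds can report a shorter interval.
If no height is compatible, the readings refute the assumptions.

Since the background has infinitely many free parameters, the interval might be expected to stay wide.
It does not.

(ii) \emph{Convergence.} On any fixed window, $\mu_\pm\to\mu$ as $h\to0$ and $\varepsilon\to0$. If $\mu>0$, the compatible centers and widths also converge to the true ones.

The condition $c<C$ cannot be relaxed.
For $c\ge C$ the band is itself a broad background, and every height between 0 and $\mu$ is compatible with perfect data.

To state the rate of convergence, let $L=\lambda_{\max}-\lambda_{\min}$, let $A_{\max}$ bound $A$ on the window, fix an integer $N\ge1$, and define
\begin{equation}\label{eq:xi}
\xi=\frac{\varepsilon}{A_{\max}}+\Big(\frac hc\Big)^N+e^{-(b-\lambda_{\min})L/2c^2},
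\end{equation}
\begin{equation}\label{eq:theta}
\theta_*=\sup_{t>0}\left[1-\frac{\pi/4+\frac12\arctan(tc^2/C^2)}{\arctan 2t}\right].
\end{equation}
The last term of $\xi$ is below $10^{-9}$ for a 240--800~nm window with $b=270$~nm and $c=20$~nm.

(iii) \emph{Error law.} Let $\mu>0$. For every $\theta<\theta_*$ there is a constant $K$, independent of $\varepsilon$, $h$ and $L$, such that
\begin{equation}\label{eq:holder}
\mu_+-\mu_-\le K\xi^{\theta}
\end{equation}
for all small $\xi$, whether or not the shape is known. Conversely, take exact readings of $\mu g+R_0/\lambda$ with $R_0>0$, and set all $\varepsilon_k=\varepsilon$. For every $\theta>1/2$ and all small $\varepsilon$, the width is then at least a constant times $\varepsilon^\theta$, on every window and grid.

The exponent $\theta_*$ is positive whenever $C>c$.
It exceeds 0.23 for $C=2c$ and tends to $1/2$ as $C/c\to\infty$.
Ramps are broad for every $C$, and the converse uses only ramps.
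For an arbitrary ramp on a long, finely sampled window, $1/2$ is therefore the optimal exponent.

We can now compare with the established fit.
Let $\mu_{\rm fit}$ be its result, and let $\mu^*$ be the point of $[\mu_-,\mu_+]$ nearest to $\mu_{\rm fit}$.

(iv) \emph{Improvement over the fit.} For every broad background and all errors within tolerance,
\begin{equation}\label{eq:dom}
|\mu^*-\mu|\le\min\big\{|\mu_{\rm fit}-\mu|,\ \mu_+-\mu_-\big\}.
\end{equation}
Thus $\mu^*$ converges to $\mu$ for every broad background. In contrast, take a spectrum that a least-squares fit with finitely many parameters reproduces exactly and non-degenerately, and add a weak band $G_\beta$. For all but isolated values of $\beta$, the fitted height acquires a bias proportional to the added band, even with continuous noise-free data.

Nothing is lost, then, when the five-component model is correct.
When it is wrong, the error is capped by a width that is computed from the measurement itself.

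Valid limits need no optimization, because any two filters with opposite signs of $w\cdot g$ provide them.
As an illustration we take $b=270$~nm, $c=20$~nm, $C=40$~nm and the nine wavelengths 240, 255, \dots, 360~nm.
The polynomials
\begin{equation}\label{eq:poly}
\begin{split}
P^+&=u\,[(u-0.6)(u-1.2)(u-2.4)]^2,\\
P^-&=[(u-0.4)(u-0.8)(u-1.6)(u-3.2)]^2
\end{split}
\end{equation}
are non-negative for $u>0$ and give the weights in Table~\ref{tab:w}.
For these, $w^+\cdot g=1.5008$ and $w^-\cdot g=-4.2795$.
With a common tolerance $\varepsilon$, Eq.~\eqref{eq:iff} becomes
\begin{equation}\label{eq:nine}
-\frac{w^-\cdot\hat A}{4.2795}-274\,\varepsilon<\mu<\frac{w^+\cdot\hat A}{1.5008}+139\,\varepsilon ,
\end{equation}
up to the rounding of the printed constants.
This holds for every broad background.

\begin{table}[b]
\caption{\label{tab:w}Filter weights from Eqs.~\eqref{eq:filter} and \eqref{eq:poly}.}
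\begin{ruledtabular}
\begin{tabular}{crr}
$\lambda_k$ (nm) & $w^-_k$ & $w^+_k$\\
\hline
240 & 3.55619 & 0\\
255 & $-26.99899$ & 3.20349\\
270 & 95.68256 & $-17.41824$\\
285 & $-205.65635$ & 42.82448\\
300 & 292.61422 & $-60.66454$\\
315 & $-281.98292$ & 52.19395\\
330 & 179.88466 & $-25.87382$\\
345 & $-69.59684$ & 5.79974\\
360 & 12.56921 & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[b]
\caption{\label{tab:m}Margins $w^\pm\cdot B/|w^\pm\cdot g|$ caused by single background components. They are given in percent of the value at 270~nm for ramps, and of the peak height for bands. All bands are 40~nm wide. The entries follow from Table~\ref{tab:w} or Eq.~\eqref{eq:pos}.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Component & Below $\mu$ (\%) & Above $\mu$ (\%)\\
\hline
Constant & 1.68 & 4.33\\
Ramp $\lambda^{-3}$ & 0.96 & 3.30\\
Ramp $\lambda^{-4}$ & 0.97 & 3.73\\
Band at 270~nm & 0.59 & 0.84\\
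Band at 310~nm & 0.20 & 1.18\\
Band at 360~nm & 1.19 & 0.05\\
Band at 520~nm & 0.03 & 0.01\\
\end{tabular}
\end{ruledtabular}
\end{table}

The margins between these limits and $\mu$ add over the components of the background (Table~\ref{tab:m}).
Consider a $\lambda^{-3}$ ramp equal to $\mu$ at 270~nm and bands of height $\mu/2$ at 360~nm and 520~nm.
Add a broad band of height $\mu$ directly at 270~nm, which takes the spectrum outside the five-component model.
The background at 270~nm is now twice the signal.
For exact readings, Eq.~\eqref{eq:nine} still places the height between $0.978\mu$ and $1.042\mu$, without being told which components are present.
Both margins are smaller than the 7.7\% uncertainty of $\sigma$.

These two filters trade noise tolerance for background rejection.
In a 300~$\mu$m plate, each $10^{-4}$ of absorbance tolerance moves the lower limit by about 0.47~ppm and the upper limit by 0.24~ppm.
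They also need an accurate shape, since changing $c$ by 0.1~nm changes $w^\pm\cdot g$ by 2--2.5\%.
For noisier data or a free shape, Eq.~\eqref{eq:limits} finds the best filters for the full spectrum, and the interval widens as far as the data require.

The complete protocol has three steps.
First, convert the transmission and its tolerances with Eq.~\eqref{eq:slab}.
Second, obtain $\mu_\pm$ from Eq.~\eqref{eq:limits}, or valid outer limits from Eq.~\eqref{eq:nine}.
Third, divide by $\sigma$ and include its uncertainty.
If a single value is wanted, report $\mu^*/\sigma$.

We have shown that the 270~nm band can be separated from an arbitrary broad background without a reference crystal.
The resulting limits are optimal and convergent, and they give an estimate at least as accurate as the established fit on every spectrum that satisfies the assumptions.

We have not tested the method on measured spectra or recalibrated $\sigma$, so any bias in the six calibration fits of Ref.~\onlinecite{luo} carries over to the concentration.
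The widths in our example are illustrative.
Like Ref.~\onlinecite{luo}, we model the band as a Gaussian.
The real band shows vibronic structure, at least at low temperature~\cite{iakoubovskii}, and such departures must be covered by the tolerances, as must narrow lines of other defects.
Alternatively, $g$ can be replaced by a measured profile, for which (i) and Eq.~\eqref{eq:dom} hold unchanged.
For finite $C$, the optimal exponent is located only between $\theta_*$ and $1/2$.

\section*{Supplementary Material}

Below, $K$ denotes constants that may change from line to line.
They may depend on $\mu$, $b$, $c$, $C$, $\mathcal S$, $A_{\max}$ and the fixed auxiliary parameters, but not on $\varepsilon$, $h$ or $L$.

\subsection*{Exact limits}

As $\beta$ runs over the real line, $u$ in Eq.~\eqref{eq:pos} runs over $(0,\infty)$, and $E_kG_\beta(\lambda_k)=E_0G_\beta(\lambda_0)u^k$.
The vectors $(E_kB(\lambda_k))_k$ of broad backgrounds therefore form the convex cone $\mathcal K$ of moments $\int(1,u,\dots,u^{2n})\,d\nu$ of non-negative measures $\nu$ on $(0,\infty)$.
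A height $m$ is compatible exactly when $\mathcal K$ meets the open box with center $E_k[\hat A_k-mg(\lambda_k)]$ and half-widths $E_k\varepsilon_k$.

If they meet, some broad $B$ satisfies
\[
0\le w\cdot B<w\cdot(\hat A-mg)+\|w\|_\varepsilon
\]
for every filter, which is Eq.~\eqref{eq:iff}.
If they do not meet, the separating hyperplane theorem gives a nonzero vector $(P_k)$ whose scalar product is non-negative on $\mathcal K$ and non-positive on the box.
The first property says that $P(u)\ge0$ for $u>0$.
The second says that $w\cdot(\hat A-mg)+\|w\|_\varepsilon\le0$, so Eq.~\eqref{eq:iff} fails.
This proves the equivalence.

Each filter with $w\cdot g\ne0$ restricts $m$ to a half-line.
Each filter with $w\cdot g=0$ admits all heights or none.
Intersecting these sets gives Eq.~\eqref{eq:limits}.

A polynomial of degree at most $2n$ is non-negative on $[0,\infty)$ exactly when it equals $S_0+uS_1$, where $S_0$ and $S_1$ are sums of squares of polynomials of degrees at most $n$ and $n-1$~\cite{karlin}.
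Equivalently,
\[
P_k=\sum_{i+j=k}X_{ij}+\sum_{i+j=k-1}Y_{ij},
\]
with positive semidefinite matrices $X$ and $Y$ of sizes $n+1$ and $n$.
Hence Eq.~\eqref{eq:limits} is a pair of semidefinite programs.

\subsection*{Convergence}

Put $\gamma=1/2C^2$.
Since $|G_\beta(\lambda+iy)|=e^{\gamma y^2}G_\beta(\lambda)$, a broad background extends analytically to the vertical strip over the window, with
\begin{equation}\label{eq:growth}
|B(\lambda+iy)|\le e^{\gamma y^2}B(\lambda).
\end{equation}
Moreover, $e^{\gamma(\lambda-\bar\lambda)^2}B(\lambda)$ is a non-negative mixture of exponentials for any $\bar\lambda$, and so is convex.
Choose $\bar\lambda$ midway between two adjacent grid points.
Between these points, $B$ is then at most $e^{\gamma h^2/4}$ times the larger of its two grid values.

Let $m\tilde g+\tilde B$ be any compatible spectrum, with shape $(\tilde b,\tilde c)\in\mathcal S$.
Both terms are non-negative, and their sum is below $A_{\max}+2\varepsilon$ on the grid.
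For small $h$ and $\varepsilon$, this gives $m\le K$, and $\tilde B\le K$ on the whole window.
The difference
\[
f=\mu g-m\tilde g+B-\tilde B
\]
satisfies $|f(\lambda_k)|<2\varepsilon$.
Fix $r>0$.
By Eq.~\eqref{eq:growth} and Cauchy's estimate, the $N$th derivative of $f$ is bounded by $K$ at distances of at least $r/2$ from the ends of the window.
Polynomial interpolation through $N$ neighboring grid points then gives, for small $h$,
\begin{equation}\label{eq:f}
|f(\lambda)|\le K(\varepsilon+h^N),\quad \lambda_{\min}+r\le\lambda\le\lambda_{\max}-r.
\end{equation}

Now take any sequence of compatible spectra with $h,\varepsilon\to0$.
By compactness and Montel's theorem, it has a subsequence along which $m$, $\tilde b$, $\tilde c$ and $\tilde B$ converge.
We use the same symbols for the limits.
The limit $\tilde B$ is analytic in the open strip and bounded there by $Ke^{\gamma y^2}$.
By Eq.~\eqref{eq:f}, the limit $f$ vanishes inside the window, and hence in the strip.
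Therefore
\[
|\mu g(\lambda+iy)-m\tilde g(\lambda+iy)|\le Ke^{\gamma y^2}.
\]
But $|g(\lambda+iy)|=g(\lambda)e^{y^2/2c^2}$ grows faster than $e^{\gamma y^2}$, and so does $|\tilde g|$.
If $\mu=0$, this forces $m=0$.
If $\mu>0$, it forces
\[
\frac{m\tilde g(\lambda)}{\mu g(\lambda)}\exp\Big[\frac{y^2}{2}\Big(\frac1{\tilde c^2}-\frac1{c^2}\Big)\Big]\to1\qquad(y\to\infty)
\]
for every $\lambda$ inside the window.
Thus $\tilde c=c$ and $m\tilde g=\mu g$, so $\tilde b=b$ and $m=\mu$.
Every subsequential limit is the true one, which proves (ii).

\subsection*{Upper bound on the error}

Set $r=(b-\lambda_{\min})/4$, $x=\lambda-\lambda_{\min}-r$ and $L'=L-2r$.
Then Eq.~\eqref{eq:f} gives $|f|\le K\xi$ for $0\le x\le L'$.
Write
\[
g=g_0e^{\ell x-\alpha x^2},\qquad \tilde g=\tilde g_0e^{\tilde\ell x-\tilde\alpha x^2},
\]
where $\alpha=1/2c^2$, $\ell=3r/c^2>0$ and $g_0=e^{-\ell^2/4\alpha}$, and likewise $\tilde g_0=e^{-\tilde\ell^2/4\tilde\alpha}$.
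Fix $t>0$ and put
\[
\varphi=\arctan2t,\quad \psi=\arctan(t\gamma/\alpha),\quad \chi=\frac\pi4+\frac\psi2 .
\]
Choose $t$ so that $\theta_t=1-\chi/\varphi$ is positive.
This is possible, since $\varphi-\chi=(C^2/c^2-1)/2t+O(t^{-3})$ for large $t$.
We test the spectra against the chirp
\[
v(z)=z^{i\tau}e^{-\ell z+it\gamma z^2},\qquad \tau=\varphi^{-1}\ln(1/\xi),
\]
where $z=x+iy$ and $\xi$ is small, so that $\tau$ is large.

\emph{Removal of the background.}
Let $\Pi$ be a polynomial of degree at most two with coefficients bounded by $K\tau$.
We claim that
\begin{equation}\label{eq:key}
\Big|\int_0^\infty\Pi\,v\,(\mu g-m\tilde g)\,dx\Big|\le K\tau\xi .
\end{equation}
On the real axis $|v|=e^{-\ell x}$.
The range $x>L'$ therefore contributes at most $K\tau e^{-2\ell L'/3}\le K\tau\xi$.
On $[0,L']$ we substitute $\mu g-m\tilde g=f-(B-\tilde B)$, and the term with $f$ contributes at most $K\tau\xi$.

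For the term with $B-\tilde B$, we move the path to the other two sides of the triangle with corners $0$, $L'$ and $L'(1+2it)$.
In this triangle $0\le y\le2tx$, so Eq.~\eqref{eq:growth} gives
\[
|e^{it\gamma z^2}(B-\tilde B)|\le Ke^{\gamma y(y-2tx)}\le K .
\]
On the slanted side $|z^{i\tau}|=e^{-\tau\varphi}=\xi$, and the factor $e^{-\ell x}$ makes the integral at most $K\tau\xi$.
On the vertical side $|z^{i\tau}e^{-\ell z}|\le e^{-\ell L'}$, which gives at most $K\tau e^{-2\ell L'/3}$.
This proves Eq.~\eqref{eq:key}.

\emph{Response to the band.}
Euler's integral gives
\[
I_j=\int_0^\infty x^jvg\,dx=\frac{g_0\,\Gamma\big(\frac{j+1+i\tau}{2}\big)}{2\,(\alpha-it\gamma)^{(j+1+i\tau)/2}} .
\]
By Stirling's formula, $|I_j|$ lies between two constant multiples of $\tau^{j/2}e^{-\tau\chi}$ for $j=0,1,2$, and $\arg(I_2/I_1)\to\chi$.
Since $\pi/4<\chi<\pi/2$, the ratio $I_2/I_1$ stays away from the real axis.
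For real $p$ and $q$ and large $\tau$, it follows that
\begin{equation}\label{eq:indep}
|p|+|q|\le Ke^{\tau\chi}|pI_1+qI_2| .
\end{equation}

\emph{Center and width.}
The operator $\mathcal D=d/dx-\tilde\ell+2\tilde\alpha x$ annihilates $\tilde g$, while $\mathcal Dg=[\ell-\tilde\ell-2(\alpha-\tilde\alpha)x]g$.
Integrate $xv\,\mathcal D(\mu g-m\tilde g)$ by parts over $x>0$.
The boundary terms vanish, and we obtain the integral in Eq.~\eqref{eq:key} with
\[
\Pi=-1-i\tau+(\ell-\tilde\ell)x+2(\tilde\alpha-it\gamma)x^2 .
\]
Hence $\mu|(\ell-\tilde\ell)I_1-2(\alpha-\tilde\alpha)I_2|\le K\tau\xi$.
Using Eq.~\eqref{eq:indep} and $\xi e^{\tau\chi}=\xi^{\theta_t}$, we find
\begin{equation}\label{eq:shape}
\Delta:=|\ell-\tilde\ell|+|\alpha-\tilde\alpha|\le K\tau\xi^{\theta_t}.
\end{equation}

\emph{Height.}
Write $m\tilde g=m_1ge^{Q}$, with $m_1=m\tilde g_0/g_0$ and $Q=(\tilde\ell-\ell)z-(\tilde\alpha-\alpha)z^2$.
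Equation~\eqref{eq:key} with $\Pi=1$ reads
\[
|(\mu-m_1)I_0-m_1J|\le K\tau\xi,\quad J=\int_0^\infty vg\,(e^Q-1)\,dx .
\]
In the sector $0\le\arg z\le\chi-1/\tau$ we have $\cos(2\arg z-\psi)\ge1/\tau$ for large $\tau$.
Therefore
\[
|vg|\le g_0\,e^{-\tau\arg z}\,e^{-\alpha|z|^2/\tau}
\]
in this sector.
Also $|e^Q-1|\le|Q|e^{|Q|}$ and $|Q|\le2\Delta(1+|z|^2)$.
By Eq.~\eqref{eq:shape}, $\Delta\tau\to0$, so the integrand decays throughout the sector.
Rotating the path to its upper edge gives
\[
|J|\le K\Delta e^{-\tau\chi}\!\int_0^\infty\!(1+s^2)e^{-\alpha s^2/2\tau}ds\le K\Delta\tau^{3/2}e^{-\tau\chi}.
\]
Dividing by $|I_0|$, we obtain $|\mu-m_1|\le K\tau^{5/2}\xi^{\theta_t}$.
Finally $|m-m_1|\le K\Delta$, because $g_0$ is a smooth function of $\ell$ and $\alpha$.

Since $\tau$ is logarithmic in $\xi$, every compatible height satisfies $|m-\mu|\le K\xi^\theta$ for each $\theta<\theta_t$.
Optimizing over $t$ proves Eq.~\eqref{eq:holder}.
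For $C=2c$, the choice $t=2$ gives $\theta_t=1-1.0172/1.3258>0.23$.
The choice $t=C/c$ gives $\theta_t\to1/2$ as $C/c\to\infty$.

\subsection*{Lower bound on the error}

Fix $0<\zeta<\pi/4$ and let $M(\tau)=\int_0^\infty g(\lambda)\lambda^{i\tau}d\lambda$.
The Gaussian decays in the sector $|\arg\lambda|\le\zeta$.
Rotating the path to either edge shows that $|M(\tau)|\le Ke^{-\zeta|\tau|}$.
By Mellin inversion, the truncated integral
\[
g_\Omega(\lambda)=\frac1{2\pi}\int_{-\Omega}^{\Omega}M(\tau)\lambda^{-1-i\tau}d\tau
\]
obeys $|g-g_\Omega|\le Ke^{-\zeta\Omega}$ for all $\lambda\ge\lambda_{\min}$.
Now use
\[
\lambda^{-1-i\tau}=\frac1{\Gamma(1+i\tau)}\int_0^\infty s^{i\tau}e^{-s\lambda}ds
\]
and $|\Gamma(1+i\tau)|^{-2}=\sinh(\pi\tau)/\pi\tau\le e^{\pi|\tau|}$.
They give $g_\Omega=\int_0^\infty q(s)e^{-s\lambda}ds$, where $q$ is real and $|q|\le K_1e^{(\pi/2-\zeta)\Omega}$ for a constant $K_1$.

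Put $\delta=(R_0/K_1)e^{-(\pi/2-\zeta)\Omega}$.
Then
\[
\tilde B=\frac{R_0}{\lambda}-\delta g_\Omega=\int_0^\infty[R_0-\delta q(s)]\,e^{-s\lambda}ds
\]
has a non-negative density and is a ramp.
The spectra $(\mu+\delta)g+\tilde B$ and $\mu g+R_0/\lambda$ differ by at most $KR_0e^{-\pi\Omega/2}$ for all $\lambda\ge\lambda_{\min}$.
Choose $\Omega$ so that this bound equals $\varepsilon/2$.
Both $\mu$ and $\mu+\delta$ are then compatible, and $\delta$ is proportional to $\varepsilon^{1-2\zeta/\pi}$.
Taking $\zeta$ close to $\pi/4$ proves the converse in (iii).

\subsection*{Comparison with the fit}

The true height lies in $[\mu_-,\mu_+]$.
Moving a number to the nearest point of an interval cannot increase its distance from any point of that interval.
This gives Eq.~\eqref{eq:dom}.

Let the fit function $F(\lambda;p)$ depend smoothly on a parameter vector $p$ whose first entry is the band height, so that $\partial F/\partial p_1=g$.
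Suppose it reproduces the spectrum at $p=p^0$.
Non-degeneracy means that $p^0$ lies inside the parameter bounds and that the derivatives $\partial F/\partial p_i$ are linearly independent on the fitted range.
Let $\omega$ be the linear combination of these derivatives with $\int\omega\,(\partial F/\partial p_i)\,d\lambda=\delta_{i1}$.

Add the band $aG_\beta$ to the spectrum, with small $a>0$.
By the implicit function theorem applied to the normal equations, the least-squares solution near $p^0$ changes its height by
\[
a\int\omega(\lambda)G_\beta(\lambda)\,d\lambda+O(a^2),
\]
although the true $\mu$ is unchanged.
The integral equals $e^{-\gamma\beta^2}$ times the Laplace transform of the compactly supported function $\omega e^{-\gamma\lambda^2}$, evaluated at $-2\gamma\beta$.
That function is nonzero because $\int\omega g\,d\lambda=1$.
Its transform is thus entire and not identically zero, so it has only isolated zeros.
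This completes the proof of (iv).

\bigskip
No experimental or simulated data were generated for this work.
All numerical values are taken from the cited literature or follow from the formulas above.

\begin{thebibliography}{99}
\bibitem{doherty} M. W. Doherty {\em et al.}, Phys. Rep. \textbf{528}, 1 (2013).
\bibitem{bauch} E. Bauch {\em et al.}, Phys. Rev. B \textbf{102}, 134210 (2020).
\bibitem{smith} W. V. Smith, P. P. Sorokin, I. L. Gelles, and G. J. Lasher, Phys. Rev. \textbf{115}, 1546 (1959).
\bibitem{stepanov} V. Stepanov and S. Takahashi, Phys. Rev. B \textbf{94}, 024421 (2016).
\bibitem{deweerdt} F. De Weerdt and A. T. Collins, Diamond Relat. Mater. \textbf{17}, 171 (2008).
\bibitem{sumiya} H. Sumiya and S. Satoh, Diamond Relat. Mater. \textbf{5}, 1359 (1996).
\bibitem{khan} R. U. A. Khan, P. M. Martineau, B. L. Cann, M. E. Newton, and D. J. Twitchen, J. Phys.: Condens. Matter \textbf{21}, 364214 (2009).
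\bibitem{luo} T. Luo, L. Lindner, R. Blinder, M. Capelli, J. Langer, V. Cimalla, F. A. Hahl, X. Vidal, and J. Jeske, Appl. Phys. Lett. \textbf{121}, 064002 (2022); arXiv:2207.14278.
\bibitem{luo23} T. Luo {\em et al.}, ``Absorption and birefringence study for reduced optical losses in diamond with high NV concentration,'' arXiv:2303.08091 (2023).
\bibitem{stark} P. B. Stark, J. Geophys. Res. \textbf{97}, 14055 (1992).
\bibitem{lawrence} S. Lawrence, ``Model-free spectral reconstruction via Lagrange duality,'' arXiv:2408.11766 (2024).
\bibitem{abbott} R. Abbott, S. Fields, W. I. Jay, P. Oare, and M. Saccardi, ``The causal bootstrap: Bounding smeared spectral functions from non-perturbative Euclidean data,'' arXiv:2605.20509 (2026).
\bibitem{mutzel} S. Mutzel and A. Tilloy, ``Certified spectral functions from lattice Monte Carlo data,'' arXiv:2606.09791 (2026).
\bibitem{wu} Y. Wu and P. Yang, ``Optimal estimation of Gaussian mixtures via denoised method of moments,'' arXiv:1807.07237 (2018).
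\bibitem{cuyt} A. Cuyt and W.-s. Lee, ``Multiscale matrix pencils for separable reconstruction problems,'' arXiv:2008.02125 (2020).
\bibitem{chretien} S. Chr\'etien and H. Tyagi, ``Multi-kernel unmixing and super-resolution using the Modified Matrix Pencil method,'' arXiv:1807.02862 (2018).
\bibitem{mcwhirter} J. G. McWhirter and E. R. Pike, J. Phys. A \textbf{11}, 1729 (1978).
\bibitem{brown} H. J. Brown and Y. Grabovsky, ``On feasibility of extrapolation of completely monotone functions,'' arXiv:2401.15178 (2024).
\bibitem{ohaver} T. C. O'Haver and G. L. Green, Anal. Chem. \textbf{48}, 312 (1976).
\bibitem{look} D. C. Look and J. H. Leach, J. Vac. Sci. Technol. B \textbf{34}, 04J105 (2016).
\bibitem{peter} F. Peter, Z. Phys. \textbf{15}, 358 (1923).
\bibitem{iakoubovskii} K. Iakoubovskii, A. Katrusha, W. Peng, and J. Peng, ``Donor-acceptor recombination in diamond,'' arXiv:2610.30977 (2026).
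\bibitem{karlin} S. Karlin and W. J. Studden, {\em Tchebycheff Systems: With Applications in Analysis and Statistics} (Interscience, New York, 1966), Chap. V.
\end{thebibliography}

\end{document}
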